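\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\bu}{\mathbf U}
\newcommand{\ua}{\mathbf U_{\mathcal A}}
\newcommand{\bb}{\mathbf B}
\newcommand{\cl}{\mathcal L}
\newcommand{\cv}{\mathcal V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Level one lattices without divided powers]
{Lusztig's lattice in level one representations of
$U_q(\widehat{\mathfrak g})$ without divided powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chari and Jing that identifies
Lusztig's $\Z[q,q^{-1}]$--lattice in a level one representation of a quantum
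affine algebra of ADE type. In rank at least two, the Serre relation shows that
this lattice is generated from the highest weight vector without divided
powers, so no product of vertex operators has to be computed. Rank one follows
by restriction from rank two. We also deduce irreducibility at roots of unity,
by an argument valid in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

A level one representation of a quantum affine algebra $\bu$ of ADE type
carries two natural lattices over $\A=\Z[q,q^{-1}]$. One is Lusztig's lattice
$V_\A$ \cite{L}, obtained by applying the divided powers of the Chevalley
generators to the highest weight vector. The other comes from the vertex
operator realization of Frenkel and Jing \cite{FJ}: it is the tensor product
$\cl$ of a ring of integral symmetric functions with a twisted group algebra.
Chari and Jing \cite{CJ} proved that $V_\A=\cl$, extending work of Jing
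\cite{J2} on $\mathfrak{sl}_2$. They deduced that the representation stays
irreducible at a root of unity whose order is coprime to the Coxeter number.

The difficulty is to divide by $[r]!$. In \cite{CJ} a product of $r$ vertex
operators is evaluated on a product of generating series and then symmetrized.
An identity of Hall--Littlewood type produces the factor $[r]!$, and a lemma on
the square of the Vandermonde determinant cancels the factor $r!$ introduced by
symmetrizing. Huang and Jing \cite{HJ} later used this method for lattice
vertex algebras. The proof in \cite{CJ} also relies on two structural results
about the integral form $\ua$: it contains the imaginary root vectors
$P^\pm_{i,k}$ \cite{CP}, and it is generated by its Cartan part and the divided
powers of the Drinfeld generators \cite{BCP}.

The proof below uses none of these ingredients. We show that each lattice is
what the \emph{undivided} generators produce from the highest weight vector.
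For $\cl$ this is an induction on degree, with one vertex operator applied at a
time. For $V_\A$ it follows, in rank at least two, from the identity
\[
F_i^{(r)}F_j=q^rF_jF_i^{(r)}+(F_iF_j-qF_jF_i)F_i^{(r-1)}\qquad(a_{ij}=-1),
\]
which moves divided powers to the right until they reach the highest weight
vector. At level one they kill it as soon as $r\ge2$. The case of
$\mathfrak{sl}_2$ is then read off inside $\mathfrak{sl}_3$. Apart from
textbook facts, we quote only the braid group description of the Drinfeld
generators \cite{B} and the realization of \cite{FJ}, both of which are needed
for \cite{CJ} as well.

The closest precedent for this approach is at $q=1$. There the integral form of
a lattice vertex algebra is generated by the vectors $e^{\pm\alpha_i}$
\cite{DG,Mc}, and Lemma \ref{cyclic} is a $q$--analogue of that fact. McRae
\cite{Mc} also showed that the integral form of the level one affine vertex
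algebra is generated by undivided root vectors. His argument uses the
commutativity of the modes of a root current, which fails in the quantum case.
The identity displayed above is one of the rank two commutation formulas of
Lusztig \cite{L1}, and our use of it is in the spirit of Curtis's theorem that
a simple module with restricted highest weight remains simple over the Lie
algebra.

\section{The algebras $\bu$, $\ua$ and $\bb$}

Let $\mathfrak g$ be a simple Lie algebra of type ADE and rank $n$. Put
$I=\{1,\dots,n\}$ and $\hat I=I\cup\{0\}$, and let $(a_{ij})_{i,j\in\hat I}$ be
the extended Cartan matrix. We write $\alpha_i$ and $\omega_i$ ($i\in I$) for
the simple roots and fundamental weights, $Q$ for the root lattice and $\theta$
for the highest root. The invariant form is normalized by
$(\alpha_i,\alpha_j)=a_{ij}$. Note that
\begin{equation}\label{laced}
\text{if $n\ge2$, then $a_{ij}\in\{0,-1\}$ for all $i\ne j$ in $\hat I$.}
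\end{equation}
Set $[r]=(q^r-q^{-r})/(q-q^{-1})$ and $x^{(r)}=x^r/[r]!$.

Let $\bu$ be the quantum affine algebra over $\Q(q)$, with its usual generators
$E_i$, $F_i$, $K_i^{\pm1}$ ($i\in\hat I$) and $D^{\pm1}$. Of the defining
relations we shall use
\begin{gather*}
K_iF_jK_i^{-1}=q^{-a_{ij}}F_j,\qquad
[E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\\
F_iF_j=F_jF_i\ \ (a_{ij}=0),\qquad
F_i^2F_j-[2]F_iF_jF_i+F_jF_i^2=0\ \ (a_{ij}=-1).
\end{gather*}
Lusztig's form $\ua$ is the $\A$--subalgebra generated by all $E_i^{(r)}$,
$F_i^{(r)}$, $K_i^{\pm1}$ and $D^{\pm1}$. Its subalgebra generated by the
$F_i^{(r)}$ is denoted by $\ua^-$.

Let $\bu'$ and $\ua'$ be defined like $\bu$ and $\ua$, but without $D^{\pm1}$.
To each $w$ in the extended affine Weyl group is attached an automorphism $T_w$
of $\bu'$, with $T_{ww'}=T_wT_{w'}$ whenever the lengths add. Elements of
length zero permute the generators. In the conventions of \cite{B}, the
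automorphism $T_i=T_{s_i}$ satisfies
\begin{equation}\label{braid}
\begin{gathered}
T_i(E_i)=-F_iK_i,\qquad T_i(F_i)=-K_i^{-1}E_i,\qquad
T_i(K_j)=K_jK_i^{-a_{ij}},\\
T_i(E_j)=q^{-1}E_jE_i-E_iE_j,\qquad T_i(F_j)=qF_iF_j-F_jF_i\qquad(a_{ij}=-1),
\end{gathered}
\end{equation}
and it fixes $E_j$ and $F_j$ if $a_{ij}=0$. The formulas for $T_i^{-1}$ have
the same shape. Every $T_w^{\pm1}$ preserves $\ua'$ \cite[37.1.3]{L}. For a
weight $\omega$, let $T_\omega$ correspond to the translation $t_\omega$. We
need the following part of Beck's description \cite[\S\S1, 3.2, 4.6--4.7]{B} of
Drinfeld's realization \cite{Dr}.

\begin{thm}\label{beck}
The $T_{\omega_i}$ ($i\in I$) commute, and
$T_\omega=\prod_iT_{\omega_i}^{(\omega,\alpha_i)}$ for dominant $\omega$. If
$i\ne j$ are in $I$, then $T_{\omega_i}$ fixes $E_j$ and $F_j$. The Drinfeld
generators $x^\pm_{i,m}$ ($i\in I$, $m\in\Z$) are given by
\[
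x^+_{i,m}=o(i)^mT_{\omega_i}^{-m}(E_i),\qquad
x^-_{i,m}=o(i)^mT_{\omega_i}^{m}(F_i),
\]
for suitable signs $o(i)$. \hfill\qedsymbol
\end{thm}

In particular,
\begin{equation}\label{inua}
(x^\pm_{i,m})^{(r)}\in\ua\qquad(i\in I,\ m\in\Z,\ r\ge0).
\end{equation}
Let $\bb\subset\ua$ be the $\A$--subalgebra generated by the undivided elements
$x^\pm_{i,m}$ ($i\in I$, $m\in\Z$) and the $K_i^{\pm1}$ ($i\in\hat I$). It
contains $E_i=x^+_{i,0}$ and $F_i=x^-_{i,0}$ for $i\in I$. It also contains
$F_0$, as one sees from Drinfeld's expression for $F_0$ as an iterated
$q$--commutator \cite{Dr,J1}. Since normalizations matter over $\A$, we check
this directly.

\begin{lem}\label{f0}
We have $F_0\in\bb$. If $n=1$, then $F_0=\pm x^+_{1,-1}K_0^{-1}$.
\end{lem}

\begin{proof}
If $n=1$, then $T_{\omega_1}=\tau T_1$, where $\tau$ exchanges the two nodes.
Hence $\pm x^+_{1,-1}=T_{\omega_1}(E_1)=-F_0K_0$.

Let $n\ge2$, and choose $j\in I$ with $a_{0j}=-1$. The translation $t_\theta$
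equals $s_0s_\theta$, and the lengths add because $s_\theta$ is a product of
$s_i$ with $i\in I$. Thus $T_0=T_\theta T_{s_\theta}^{-1}$. By \eqref{braid},
$T_{s_\theta}^{-1}(F_j)$ is a polynomial over $\A$ in the $E_i$, $F_i$,
$K_i^{\pm1}$ with $i\in I$, so it lies in $\bb$. By Theorem \ref{beck},
$T_\theta$ permutes the $x^\pm_{i,m}$ up to sign, so it preserves $\bb$.
Therefore $T_0(F_j)\in\bb$, and
\[
-F_0K_j^{-1}=[E_j,\,qF_0F_j-F_jF_0]=[E_j,T_0(F_j)]\in\bb.\qedhere
\]
\end{proof}

\section{The lattice in the level one representations}

In this section we describe the two lattices, state the main theorem, and prove
it by finding generators for each of them.

Let $\Lambda$ be a dominant weight of level one. Either $\Lambda=\Lambda_0$,
and we put $\lambda=0$, or $\Lambda=\Lambda_i$ with $\omega_i$ minuscule, and
we put $\lambda=\omega_i$. Let $V_q(\Lambda)$ be the irreducible $\bu$--module
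with highest weight $\Lambda$ and highest weight vector $v_\Lambda$. As
$\Lambda$ takes only the values $0$ and $1$ on the simple coroots,
\begin{equation}\label{kill}
F_i^{(r)}v_\Lambda=0\qquad(i\in\hat I,\ r\ge2).
\end{equation}
Lusztig's lattice is
\[
V_\A(\Lambda)=\ua v_\Lambda=\ua^-v_\Lambda,
\]
the second equality coming from the triangular decomposition of $\ua$ \cite{L}.

Let $S=\Q(q)[p_{i,k}:i\in I,\ k\ge1]$, graded by $\deg p_{i,k}=k$. Define
elements $H_{i,k}\in S$ and operators $\Gamma_{i,k}$ on $S$ by
\begin{align*}
H_i(z)&=\sum_{k\ge0}H_{i,k}z^k=\exp\Big(\sum_{k\ge1}\frac{p_{i,k}}kz^k\Big),\\
\Gamma_i(z)&=\sum_{k\ge0}\Gamma_{i,k}z^k
=\exp\Big(-\sum_{k\ge1}\sum_{j\in I}\frac{[ka_{ij}]}{[k]}\,z^k
\frac{\partial}{\partial p_{j,k}}\Big),
\end{align*}
and put $H_{i,k}=0$ for $k<0$. The $H_{i,k}$ with $k\ge1$ are complete
symmetric functions, and they generate $S$ freely. Set
\[
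S_\A=\A[H_{i,k}:i\in I,\ k\ge1].
\]
In \cite{CJ} these objects are written $p_{i,k}=kh_{i,-k}/[k]$,
$H_i=\tilde{\mathcal P}_i^-$, $\Gamma_i=\pi(\mathcal P_i^+)$ and
$S_\A=\ua^-(0)$.

The operator $\Gamma_{i,k}$ lowers degrees by $k$. By Taylor's formula,
$\Gamma_i(z)$ is the algebra homomorphism $S\to S[z]$ that translates $p_{j,k}$
by $-z^k[ka_{ij}]/[k]$. Hence
\begin{equation}\label{gamma}
\Gamma_i(z)\big(H_j(w)\big)=g_{ij}(zw)H_j(w),\qquad
g_{ij}(t)=\begin{cases}(1-qt)(1-q^{-1}t)&\text{if }a_{ij}=2,\\
(1-t)^{-1}&\text{if }a_{ij}=-1,\\ 1&\text{if }a_{ij}=0.\end{cases}
\end{equation}
Since $g_{ij}(t)^{\pm1}\in\A[[t]]$, the coefficients of $\Gamma_i(z)^{\pm1}$
preserve $S_\A$. So does multiplication by the coefficients of $H_i(z)^{\pm1}$.

Choose a bimultiplicative map $\epsilon:Q\times Q\to\{\pm1\}$ with
$\epsilon(\alpha_i,\alpha_i)=1$ and
$\epsilon(\alpha,\beta)\epsilon(\beta,\alpha)=(-1)^{(\alpha,\beta)}$. Put
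\[
\cv=\bigoplus_{\eta\in\lambda+Q}S\otimes e^\eta,\qquad
\cl=\bigoplus_{\eta\in\lambda+Q}S_\A\otimes e^\eta .
\]
For $\beta\in Q$ and $i\in I$, define operators on $\cv$ by
\[
e^\beta(u\otimes e^\eta)=\epsilon(\beta,\eta-\lambda)\,u\otimes e^{\beta+\eta},
\qquad z^{\partial_i}(u\otimes e^\eta)=z^{(\eta,\alpha_i)}u\otimes e^\eta,
\]
and form the vertex operators
\begin{align*}
X_i^+(z)&=H_i(z)\,\Gamma_i(q^{-1}z^{-1})\,e^{\alpha_i}z^{\partial_i},\\
X_i^-(z)&=H_i(qz)^{-1}\,\Gamma_i(z^{-1})^{-1}\,e^{-\alpha_i}z^{-\partial_i}.
\end{align*}
We state the theorem of \cite{FJ} with the Heisenberg generators rescaled as in
\cite{CJ}, so that no square root of $q$ appears.

\begin{thm}\label{fj}
There is an isomorphism of vector spaces $V_q(\Lambda)\cong\cv$, sending
$v_\Lambda$ to $1\otimes e^\lambda$, under which
$\sum_mx^\pm_{i,m}z^{-m-1}$ acts as $X_i^\pm(z)$. On $S\otimes e^\eta$, the
element $K_i$ acts by $q^{(\eta,\alpha_i)}$ for $i\in I$, and $K_0$ acts by
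$q^{1-(\eta,\theta)}$. \hfill\qedsymbol
\end{thm}

We identify $V_q(\Lambda)$ with $\cv$. The following is the main theorem of
\cite{CJ}, where it is stated for $\Lambda=\Lambda_0$.

\begin{thm}\label{main}
The lattice $\cl$ is stable under $\ua$, and $\cl=V_\A(\Lambda)$.
\end{thm}

The proof rests on two lemmas, one for each lattice.

\begin{lem}\label{cyclic}
We have $\cl=\bb v_\Lambda$.
\end{lem}

\begin{proof}
Each factor of $X_i^\pm(z)$ has coefficients preserving $\cl$, and the
$K_i^{\pm1}$ preserve $\cl$. Hence $\bb v_\Lambda\subset\cl$. For the converse,
consider the $\A$--module
\[
J=\{u\in S_\A:\ u\otimes e^\eta\in\bb v_\Lambda\text{ for all }
\eta\in\lambda+Q\}.
\]
We must show that $J=S_\A$. The lowest coefficient of
$X_i^\pm(z)(1\otimes e^\eta)$ is $1\otimes e^{\eta\pm\alpha_i}$ up to sign, so
$1\in J$. More generally, for $u\in S$ and $k\in\Z$, the coefficient of
$z^{k+(\eta,\alpha_i)}$ in $X_i^+(z)(u\otimes e^\eta)$ is
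\begin{equation}\label{coeff}
\pm\Big(H_{i,k}\,u+\sum_{s>0}q^{-s}H_{i,k+s}\,\Gamma_{i,s}(u)\Big)
\otimes e^{\eta+\alpha_i}.
\end{equation}

We prove by induction on $d$ that $H_{i,k}u\in J$ for all $i\in I$, all
$k\ge0$, and all $u\in S_\A$ homogeneous of degree $d$. First, $u$ itself is in
$J$. For $d=0$ this was just seen, and for $d>0$ the element $u$ is an
$\A$--linear combination of products $H_{j,k'}u'$ with $\deg u'<d$. Therefore
\eqref{coeff} lies in $\bb v_\Lambda$ for every $\eta$. So does each of its
terms with $s>0$, by induction, because $\Gamma_{i,s}(u)\in S_\A$ has degree
$d-s$. Subtracting these terms gives $H_{i,k}u\in J$. This completes the
induction, and the case $k=0$ says that $J=S_\A$.
\end{proof}

\begin{lem}\label{undivided}
If $n\ge2$, then $V_\A(\Lambda)$ is spanned over $\A$ by the vectors
$F_{j_1}\cdots F_{j_s}v_\Lambda$, where $s\ge0$ and $j_1,\dots,j_s\in\hat I$.
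\end{lem}

\begin{proof}
Suppose that $a_{ij}=-1$, and put $Y=F_iF_j-qF_jF_i$. The Serre relation says
that $F_iY=q^{-1}YF_i$. Hence, for $r\ge1$,
\[
F_i^rF_j-q^rF_jF_i^r=\sum_{k=0}^{r-1}q^kF_i^{r-1-k}\,Y\,F_i^k=[r]\,YF_i^{r-1},
\]
that is,
\begin{equation}\label{serre}
F_i^{(r)}F_j=q^rF_jF_i^{(r)}+(F_iF_j-qF_jF_i)F_i^{(r-1)}.
\end{equation}
If $a_{ij}\ne-1$, then $F_i^{(r)}$ commutes with $F_j$, by \eqref{laced}.

Let $M$ be the $\A$--span of the vectors in the statement. It is stable under
every $F_j$. We claim that $F_i^{(r)}F_{j_1}\cdots F_{j_s}v_\Lambda\in M$ for
all $i$ and $r$. For $s=0$ this follows from \eqref{kill}. For $s>0$, move
$F_i^{(r)}$ past $F_{j_1}$ by the rules just given and use induction on $s$.
Thus $M$ is stable under $\ua^-$, and so $M=\ua^-v_\Lambda=V_\A(\Lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It suffices to prove the equality, since $V_\A(\Lambda)$ is a $\ua$--module.
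By Lemma \ref{cyclic} and the inclusion $\bb\subset\ua$,
\[
\cl=\bb v_\Lambda\subset V_\A(\Lambda).
\]
If $n\ge2$, then $V_\A(\Lambda)\subset\bb v_\Lambda$ by Lemma \ref{undivided},
because $\bb$ contains every $F_j$ (Lemma \ref{f0}). This proves the theorem
for $n\ge2$.

Now let $n=1$, so that $\Lambda$ is $\Lambda_0$ or $\Lambda_1$. Let $\cv'$,
$\cl'$ and $\lambda'$ be the objects attached to $\mathfrak{sl}_3$ and its
weight of the same name. Embed $\cv$ in $\cv'$ by $p_{1,k}\mapsto p_{1,k}$ and
$e^{\lambda+m\alpha_1}\mapsto e^{\lambda'+m\alpha_1}$. The operators
$X_1^\pm(z)$ on $\cv'$ restrict to those on $\cv$, as they are given there by
the same formulas. Also $\cl=\cv\cap\cl'$, since the monomial basis of $\cl$ is
part of that of $\cl'$. By \eqref{inua} and the theorem for $\mathfrak{sl}_3$,
the operators $(x^\pm_{1,m})^{(r)}$ preserve $\cl'$. Hence they preserve $\cl$.
Now $F_1^{(r)}=(x^-_{1,0})^{(r)}$, and by Lemma \ref{f0} the element
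$F_0^{(r)}$ is $(x^+_{1,-1})^{(r)}K_0^{-r}$ times a unit of $\A$. So $\cl$ is
stable under $\ua^-$, and $V_\A(\Lambda)=\ua^-v_\Lambda\subset\cl$.
\end{proof}

\begin{rem}
Lemma \ref{undivided} is false for $n=1$. The only non--zero monomial vector of
weight $\Lambda_0-\alpha_0-2\alpha_1$ is
$F_1^2F_0v_{\Lambda_0}=[2]F_1^{(2)}F_0v_{\Lambda_0}$.
\end{rem}

\section{Irreducibility at a root of unity}

Throughout this section $\F$ is a field, regarded as an $\A$--algebra through
$q\mapsto\zeta\in\F^\times$. Put $\bu_\zeta=\ua\otimes_\A\F$,
$S_\zeta=S_\A\otimes_\A\F$ and $W_\zeta(\Lambda)=V_\A(\Lambda)\otimes_\A\F$.
Theorem \ref{main} gives
\[
W_\zeta(\Lambda)=\bigoplus_{\eta\in\lambda+Q}S_\zeta\otimes e^\eta .
\]
This module has the same weight multiplicities as $V_q(\Lambda)$, and the
$x^\pm_{i,m}$ act on it by the specialized vertex operators.

Let $A=(a_{ij})_{i,j\in I}$, and let $[A]_t$ be the matrix obtained from $A$ by
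replacing each diagonal entry by $t+t^{-1}$. As in \cite{CJ}, the relevant
condition is
\begin{equation}\label{nondeg}
\det[A]_{\zeta^m}\ne0\qquad\text{for all }m\ge1 .
\end{equation}

\begin{lem}\label{det}
Condition \eqref{nondeg} holds if $\F=\mathbb C$ and $\zeta$ is a root of unity
whose order is coprime to the Coxeter number $N$ of $\mathfrak g$.
\end{lem}

\begin{proof}
The eigenvalues of $A$ are $2-2\cos(\pi e/N)$, where $e$ runs through the
exponents of $\mathfrak g$, and $0<e<N$ (see \cite[\S1.4]{GHJ}). So
$\det[A]_t$ vanishes only if $t=\exp(\pm\pi\sqrt{-1}\,e/N)$ for some such $e$.
In that case $t^2\ne1$ and $t^{2N}=1$, which is impossible when $t$ is a power
of $\zeta$.
\end{proof}

\begin{prop}\label{invariant}
Assume \eqref{nondeg}. If $u\in S_\zeta$ satisfies $\Gamma_i(z)u=u$ for all
$i\in I$, then $u\in\F$.
\end{prop}

\begin{proof}
We may take $\F$ algebraically closed. Choose $d$ such that $u$ involves only
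the $H_{j,k}$ with $k\le d$. Let $G$ be the multiplicative group of
$I$--tuples $y=(y_j)$ of elements of $\F[w]/(w^{d+1})$ with constant term $1$.
Regard $u$ as a polynomial function on $G$, by letting $H_{j,k}(y)$ be the
coefficient of $w^k$ in $y_j$. By \eqref{gamma}, the hypothesis says that $u$
is invariant under translation by the subgroup $G'$ generated by the elements
$\gamma_i(t)=(g_{ij}(tw))_{j\in I}$, for $i\in I$ and $t\in\F$.

Given $1\le m\le d$ and $c\in\F$, factor $1-cw^m=\prod_s(1-t_sw)$. The $j$th
component of $\prod_s\gamma_i(t_s)$ is then
\[
1-c\,([A]_{\zeta^m})_{ij}\,w^m\pmod{w^{m+1}}.
\]
By \eqref{nondeg}, for any $(b_j)\in\F^I$ the group $G'$ therefore contains an
element congruent to $(1+b_jw^m)_{j\in I}$ modulo $w^{m+1}$. Taking
$m=1,\dots,d$ in turn gives $G'=G$, so $u$ is constant.
\end{proof}

By Lemma \ref{det}, the next result contains the irreducibility theorem of
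\cite{CJ}.

\begin{thm}\label{irred}
If \eqref{nondeg} holds, then $W_\zeta(\Lambda)$ is an irreducible
$\bu_\zeta$--module.
\end{thm}

\begin{proof}
Let $W'\ne0$ be a submodule. For $i\in I$, $c\in\Z$ and $r\ge1$, the algebra
$\ua$ contains Lusztig's element $\qbin{K_i,c}{r}$, which acts on
$S_\zeta\otimes e^\eta$ by the Gaussian binomial $\qbin{(\eta,\alpha_i)+c}{r}$.
These scalars separate the $\eta$: if $r=(\eta-\eta',\alpha_i)>0$ and
$c=-(\eta',\alpha_i)$, the scalar is $1$ for $\eta$ and $0$ for $\eta'$. Hence
$W'$ contains a non--zero vector of the form $u\otimes e^\eta$. Among all such
vectors, choose one for which the top degree of $u$ is least.

Fix $i\in I$, and let $s\ge0$ be maximal with $\Gamma_{i,s}(u)\ne0$. Taking
$k=-s$ in \eqref{coeff} shows that
$\Gamma_{i,s}(u)\otimes e^{\eta+\alpha_i}\in W'$, so $s=0$ by minimality. Thus
$\Gamma_i(z)u=u$ for every $i$, and $1\otimes e^\eta\in W'$ by Proposition
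\ref{invariant}. Applying lowest coefficients of the $X_i^\pm(z)$, as in Lemma
\ref{cyclic}, we reach $1\otimes e^\lambda=v_\Lambda$. This vector generates
$W_\zeta(\Lambda)$, so $W'=W_\zeta(\Lambda)$.
\end{proof}

\begin{rem}
If $\zeta=1$ and $\F$ has characteristic $p$, then \eqref{nondeg} says that $p$
does not divide $\det A$. Under this condition the simplicity of the lattice
vertex algebra over $\F$ was proved by Mu \cite{Mu}.
\end{rem}

\begin{thebibliography}{BCP}

\bibitem[B]{B} J. Beck, \emph{Braid group action and quantum affine algebras},
Comm. Math. Phys. \textbf{165} (1994), 555--568.

\bibitem[BCP]{BCP} J. Beck, V. Chari and A. Pressley, \emph{An algebraic
characterization of the affine canonical basis}, Duke Math. J. \textbf{99}
(1999), 455--487.

\bibitem[CJ]{CJ} V. Chari and N. Jing, \emph{Realization of level one
representations of $U_q(\hat{\mathfrak g})$ at a root of unity}, Duke Math. J.
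\textbf{108} (2001), 183--197; arXiv:math/9909118.

\bibitem[CP]{CP} V. Chari and A. Pressley, \emph{Quantum affine algebras at
roots of unity}, Represent. Theory \textbf{1} (1997), 280--328.

\bibitem[DG]{DG} C. Dong and R. L. Griess, Jr., \emph{Integral forms in vertex
operator algebras which are invariant under finite groups}, J. Algebra
\textbf{365} (2012), 184--198.

\bibitem[Dr]{Dr} V. G. Drinfeld, \emph{A new realization of Yangians and
quantized affine algebras}, Soviet Math. Dokl. \textbf{36} (1988), 212--216.

\bibitem[FJ]{FJ} I. B. Frenkel and N. Jing, \emph{Vertex representations of
quantum affine algebras}, Proc. Nat. Acad. Sci. USA \textbf{85} (1988),
9373--9377.

\bibitem[GHJ]{GHJ} F. M. Goodman, P. de la Harpe and V. F. R. Jones,
\emph{Coxeter graphs and towers of algebras}, Springer, New York, 1989.

\bibitem[HJ]{HJ} H. Huang and N. Jing, \emph{Lattice structure of modular
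vertex algebras}, arXiv:2104.05223.

\bibitem[J1]{J1} N. Jing, \emph{On Drinfeld realization of quantum affine
algebras}, arXiv:q-alg/9610035.

\bibitem[J2]{J2} N. Jing, \emph{Symmetric polynomials and
$U_q(\widehat{sl}_2)$}, Represent. Theory \textbf{4} (2000), 46--63.

\bibitem[L]{L} G. Lusztig, \emph{Introduction to quantum groups},
Birkh\"auser, Boston, 1993.

\bibitem[L1]{L1} G. Lusztig, \emph{Quantum groups at roots of $1$}, Geom.
Dedicata \textbf{35} (1990), 89--113.

\bibitem[Mc]{Mc} R. McRae, \emph{On integral forms for vertex algebras
associated with affine Lie algebras and lattices}, J. Pure Appl. Algebra
\textbf{219} (2015), 1236--1257.

\bibitem[Mu]{Mu} Q. Mu, \emph{Lattice vertex algebras over fields of prime
characteristic}, J. Algebra \textbf{417} (2014), 39--51.

\end{thebibliography}

\end{document}
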